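\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\wh}{\widehat}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dxi}{\,\frac{d\xi}{(2\pi)^d}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title{Diffusivity estimation by belief propagation\\ for unlabeled Brownian particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

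\begin{document}
\maketitle
\vspace{-2em}

{\footnotesize
\begin{tabular}{l@{\ \ } p{350pt}}
\hline\\[-.2em]
\textsc{Abstract}: & The likelihood of the diffusivity, given two snapshots of indistinguishable Brownian particles, is a permanent. Chertkov, Kroc, Krzakala, Vergassola and Zdeborov\'a proposed to maximize its belief propagation (Bethe) approximation, and left the effect of the neglected loops open. We prove that their estimator is inconsistent in every dimension $d$, at every sufficiently large and every sufficiently small fixed particle density. At high density it overestimates the diffusivity by a universal factor, approximately $1.92$, $1.37$ and $1.19$ for $d=1,2,3$. At low density it underestimates the diffusivity, and we find the leading term of the bias. The exact maximum likelihood estimator is consistent at every density. We also compute the loop correction at the true parameter: in the high density limit, the mutual information between the snapshots is $\zeta(1+d/2)$ times its Bethe value. An explicit deterministic penalty removes the bias in this limit.\\[.5em]
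\textsc{Keywords:} & particle tracking, Bethe permanent, belief propagation, planted matching, entropic optimal transport, broken sample, inconsistency.\\
\textsc{MSC2020:} & 62M30, 60G55, 62F12, 15A15\\[1em]
\hline
\end{tabular}}

\section{Introduction}
A basic task in microscopy and experimental fluid mechanics is to infer how identical particles move from successive images of them. When the particles travel farther than their typical spacing, they cannot be linked between images. The likelihood is then a sum over all matchings, that is, the permanent of a matrix of transition densities. In \cite{CKV,CKKVZ} it was proposed to replace this permanent by its belief propagation (BP) approximation, now called the Bethe permanent. The latter is the value of a concave program \cite{Von}, and it belongs to the one-parameter family of fractional approximations introduced for the same application in \cite{CY}.

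The simulations in \cite{CKKVZ} show that the BP estimate of the diffusivity is far better than the one obtained from the most probable matching, and that it deteriorates as the dimension decreases. The cavity method is used there to show that BP is asymptotically exact in a surrogate model with independent inter-particle distances. For particles in $\R^d$, the authors point out that the loop corrections survive in large volume, and they leave the analysis of these corrections open. In particular, it remained to decide whether the corrections move the maximizer, and by how much.

Much is now known about the Bethe permanent of an $n\times n$ nonnegative matrix. The ratio of the permanent to the Bethe permanent lies in $[1,2^{n/2}]$ \cite{Gur,AR}; see \cite{DJ,NP} for recent refinements. An error of order $n$ in the logarithm is too large for our question, since at high density the informative part of the log-likelihood has the order of the volume, which is much smaller than $n$. Sharper asymptotics are available when the number of points grows while the kernel stays fixed or has bounded entries \cite{BH,McC,HLP,JWX}, and for block-structured matrices \cite{WV}. These do not cover a growing volume at fixed density. In that regime, local approximation of the posterior matching is studied in \cite{FWY}, and the entropy of the unknown correspondence in \cite{Corr}. We are not aware of an earlier theorem on the consistency of the BP estimator in the geometric model.

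\smallskip\noindent
\textbf{Our goal} is to settle this question. Throughout, the volume tends to infinity at a fixed density $\lambda$, and $\theta_0$ is the true diffusivity. The model is described in Section~\ref{sec:setup}, and the results are the following.
\begin{enumerate}[$\rhd$]
\item In Section~\ref{sec:dense} we find the high density limit of the Bethe log-likelihood and of all its fractional versions. For large $\lambda$ the BP estimator concentrates near $r_d\theta_0$, where $r_d>1$ solves an explicit equation. Every member of the family in \cite{CY} overestimates $\theta_0$ as well. A deterministic penalty removes the bias as $\lambda\to\infty$.
\item In Section~\ref{sec:dilute} we show that for small $\lambda$ the bias has the opposite sign, and we compute it to first order.
\item In Section~\ref{sec:exact} we prove that the exact maximum likelihood estimator (MLE) is consistent for every $\lambda$. We also show that the mutual information per unit volume tends to $\frac12\zeta(1+d/2)(8\pi\theta_0)^{-d/2}$ as $\lambda\to\infty$, whereas its Bethe value tends to $\frac12(8\pi\theta_0)^{-d/2}$.
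\end{enumerate}
At high density we work with the Fourier modes of the particle cloud, which behave like independent Ornstein--Uhlenbeck processes sampled at two times. This is the spectral method of inference for parabolic SPDEs \cite{HR}. Our test potentials follow the linearization used for random matching in \cite{CLPS,AST}, and the opposite bound uses the dynamical form of entropic transport \cite{CGP,GLR}. The main difficulty is to reach accuracy $o(1)$ per unit volume, when a unit volume holds $\lambda\gg1$ particles. The proofs of the lemmas are collected in the Appendix.

\smallskip\noindent
\textbf{Open problems and future work.} Our thresholds on $\lambda$ are not explicit, and we do not treat intermediate densities. The change of sign suggests that the bias vanishes at some intermediate density; we do not prove this. We determine the loop correction only at the true parameter, and expect the same formula to hold at all parameters. Missed detections, localization errors and advection are not considered.

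\section{Setup of the problem and preliminary results}\label{sec:setup}
Fix $d\ge1$ and let $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. Let $(X_i)$ be a Poisson process on $\R^d$ with intensity $\lambda$. Let $V_i$ be independent marks with density $p_{\theta_0}$, and put $Y_i=X_i+V_i$. We number the particles with $X_i\in Q_L:=[0,L)^d$ by $1,\dots,n$. The data are the unordered sets $\bX_L=\{X_1,\dots,X_n\}$ and $\bY_L=\{Y_1,\dots,Y_n\}$. This is the purely diffusive model of \cite{CKKVZ}, with a Poisson number of particles. The parameter set is $\Theta=[\theta_-,\theta_+]$, with $0<\theta_-<\theta_0<\theta_+<\infty$.

Given $\bX_L$, the likelihood is $\per A$, where $A_{ij}=p_\theta(X_i-Y_j)$. For $c\in\R$ define
\[
\log\per_c A:=\max_P\sum_{i,j}\Big(P_{ij}\log\frac{A_{ij}}{P_{ij}}+c\,(1-P_{ij})\log(1-P_{ij})\Big),
\]
where $P$ ranges over doubly stochastic matrices. The Bethe permanent is $\per_1$, and $\per_0$ is the Sinkhorn approximation. The family of \cite{CY} is $c\in[-1,1]$; the parameter there is $\gamma=-c$. We denote by $\wh\theta^{\,c}_L$ and $\wh\theta^{\,\ex}_L$ any measurable maximizers over $\Theta$ of $\per_cA$ and $\per A$. The BP estimator is $\wh\theta^{\,1}_L$.

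Put $B=A/\lambda$ and $g(p)=p+(1-p)\log(1-p)=\sum_{k\ge2}p^k/(k(k-1))$, so that $0\le g(p)\le p^2$ on $[0,1]$. Up to terms that do not depend on $\theta$, the log-likelihoods are
\[
F^c_L(\theta):=\max_P\sum_{i,j}\Big(-P_{ij}\log\frac{P_{ij}}{B_{ij}}+c\,g(P_{ij})\Big),\qquad F^{\ex}_L(\theta):=\log\per B+n .
\]
Both are zero if $n=0$. We write $\eta(p|b)=p\log(p/b)-p+b\ge0$. Applying $\eta\geq 0$ with $b=B_{ij}e^{a_i+b_j}$ gives, for all real $a_i,b_j$,
\begin{equation}\label{eq:dual}
F^0_L\le\sum_{i,j}B_{ij}e^{a_i+b_j}-n-\sum_i(a_i+b_i).
\end{equation}
Equality holds for some $a,b$: the maximizing $P$ has positive entries, so by Lagrange's rule it has the form $B_{ij}e^{a_i+b_j}$.

\begin{lemma}\label{lem:thermo}
Let $\lambda>0$, and let $*$ stand for $c\in\R$ or for $\ex$. There is a continuous function $f^*_\lambda$ on $(0,\infty)$ such that, as $L\to\infty$, $L^{-d}F^*_L\to f^*_\lambda$ in $L^1$ at each $\theta$, and uniformly on $\Theta$ in probability. Moreover:
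\begin{enumerate}[(i)]
\item $f^*_\lambda(\theta)\ge L^{-d}\,\E F^*_L(\theta)$ for every $L$;
\item $f^*_\lambda(\theta)-\lambda\,\E\log p_\theta(V_1)$ is a convex function of $1/\theta$.
\end{enumerate}
\end{lemma}

It follows that
\begin{equation}\label{eq:argmax}
\operatorname{dist}\big(\wh\theta^{\,*}_L,\ \operatorname{argmax}_\Theta f^*_\lambda\big)\to0\quad\text{in probability, as }L\to\infty .
\end{equation}
Expectations of sums over particles are computed with the Mecke formula \cite{LP}. We use the convention $\wh h(\xi)=\int e^{-i\xi\cdot x}h(x)\,dx$, and the abbreviations
\[
s=|\xi|^2,\qquad \rho=e^{-\theta s},\qquad \rho_0=e^{-\theta_0s}.
\]
For $\delta\in(0,1)$, $\kappa=\kappa_\delta$ is a smooth radial function with values in $[0,1]$, equal to $0$ near the origin and to $1$ for $|\xi|\ge\delta$.

\section{Asymptotics in large volume and at high density}\label{sec:dense}
Define
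\[
\Psi(\theta):=\int\frac{\rho\rho_0-\rho^2}{1-\rho^2}\dxi .
\]
The integrand is bounded and has Gaussian decay, uniformly for $\theta$ in compact subsets of $(0,\infty)$. The first lemma reduces every $c$ to $c=0$, and the other two treat that case.

\begin{lemma}\label{lem:g}
For every $\varepsilon>0$ there is $b_0>0$ such that $|g(p)-b^2/2|\le\varepsilon\,(\eta(p|b)+b^2)$ for all $p\in[0,1]$ and $0<b\le b_0$.
\end{lemma}

\begin{lemma}\label{lem:up}
$\limsup_{\lambda\to\infty}\sup_\Theta\,(f^0_\lambda-\Psi)\le0$.
\end{lemma}

\begin{lemma}\label{lem:low}
$\liminf_{\lambda\to\infty}\inf_\Theta\,(f^0_\lambda-\Psi)\ge0$.
\end{lemma}

\begin{theorem}\label{th:free}
For every $c\in\R$, uniformly in $\theta\in\Theta$,
\[
\lim_{\lambda\to\infty}f^c_\lambda(\theta)=f^c_\infty(\theta):=\Psi(\theta)+\frac c2\,(8\pi\theta)^{-d/2}.
\]
\end{theorem}

\begin{proof}
For $c=0$ this is Lemmas~\ref{lem:up} and~\ref{lem:low}. In general,
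\[
F^c_L=\sum_{i,j}B_{ij}-n+\max_P\sum_{i,j}\big(-\eta(P_{ij}|B_{ij})+c\,g(P_{ij})\big).
\]
Let $H=\min_P\sum\eta(P_{ij}|B_{ij})=\sum B_{ij}-n-F^0_L$, and fix $\varepsilon>0$ with $|c|\varepsilon<1$. For large $\lambda$ we have $B_{ij}\le p_{\theta_-}(0)/\lambda\le b_0$, so Lemma~\ref{lem:g} yields
\begin{equation}\label{eq:reduce}
\Big|F^c_L-F^0_L-\frac c2\sum B_{ij}^2\Big|\le|c|\varepsilon\Big(H+\sum B_{ij}^2\Big).
\end{equation}
Separating the terms $i=j$ and $i\ne j$, we find that as $L\to\infty$,
\[
L^{-d}\,\E\Big(\sum B_{ij}-n\Big)\to p_{\theta+\theta_0}(0),\qquad
L^{-d}\,\E\sum B_{ij}^2\to p_{2\theta}(0)+\lambda^{-1}\E p_\theta(V_1)^2 .
\]
Hence $L^{-d}\E H\to p_{\theta+\theta_0}(0)-f^0_\lambda(\theta)$, which is bounded on $\Theta$, uniformly for large $\lambda$. Take expectations in \eqref{eq:reduce} and divide by $L^d$. Then let $L\to\infty$, $\lambda\to\infty$ and $\varepsilon\to0$, in this order.
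\end{proof}

To locate the maximizer, we introduce for $x\ge0$
\[
D(x):=\sum_{j\ge1}\Big(j^{-d/2}-\big(j-\tfrac12\big)\big(j+\tfrac{x-1}2\big)^{-1-d/2}\Big),\qquad \zeta_d:=\zeta(1+d/2)>1 .
\]

\begin{theorem}\label{th:dense}
Let $-1\le c\le\zeta_d$. The equation $D(1/r)=c/2$ has a unique positive solution $r=r_d(c)$. It satisfies $r_d(c)>1$ for $c<\zeta_d$, and $r_d(\zeta_d)=1$. For every $\varepsilon>0$ there is $\lambda_0$ such that, for every fixed $\lambda\ge\lambda_0$,
\begin{equation}\label{eq:dense}
\lim_{L\to\infty}\bP\Big(\big|\wh\theta^{\,c}_L-\min\{r_d(c)\theta_0,\theta_+\}\big|>\varepsilon\Big)=0 .
\end{equation}
In particular, for each $c\in[-1,1]$ the estimator $\wh\theta^{\,c}_L$ is inconsistent at every sufficiently large density. On the other hand, any maximizer over $\Theta$ of
\begin{equation}\label{eq:pen}
\log\per_1A+\tfrac12(\zeta_d-1)L^d(8\pi\theta)^{-d/2}
\end{equation}
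satisfies \eqref{eq:dense} with $\theta_0$ in place of the minimum.
\end{theorem}

\begin{proof}
The integrand of $\Psi$ equals $\sum_{j\ge1}(\rho^{2j-1}\rho_0-\rho^{2j})$, and all terms have the same sign. Integrating term by term, with $x=\theta_0/\theta$, we get
\[
f^c_\infty(\theta_0/x)=(8\pi\theta_0)^{-d/2}x^{d/2}\Big(\frac c2+\sum_{j\ge1}\Big[\big(j+\tfrac{x-1}2\big)^{-d/2}-j^{-d/2}\Big]\Big).
\]
The terms of this series and of its derivative are $O(j^{-1-d/2})$, locally uniformly in $x$. Therefore
\[
\frac{d}{dx}f^c_\infty(\theta_0/x)=\frac d2\,(8\pi\theta_0)^{-d/2}x^{d/2-1}\Big(\frac c2-D(x)\Big).
\]
The function $D$ is continuous and strictly increasing, with $D(1)=\zeta_d/2$. All terms of $D(0)=\sum_j(j^{-d/2}-(j-\frac12)^{-d/2})$ are negative. For $d\ge2$ the first is at most $-1$, and for $d=1$ the first two add up to less than $-0.52$. Thus $D(0)<-1/2$, which proves the claims about $r_d(c)$.

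We also see that $f^c_\infty$ increases strictly on $(0,r_d(c)\theta_0]$ and decreases strictly afterwards. So \eqref{eq:dense} follows from Theorem~\ref{th:free} and \eqref{eq:argmax}. For \eqref{eq:pen} the same argument applies, with limiting contrast $f^1_\infty+\frac12(\zeta_d-1)(8\pi\theta)^{-d/2}=f^{\zeta_d}_\infty$.
\end{proof}

\begin{remark}
For BP, numerical solution of $D(1/r)=1/2$ gives
\[
r_1(1)\approx1.92,\qquad r_2(1)\approx1.37,\qquad r_3(1)\approx1.19 .
\]
The following interpretation is not used in the proofs. At high density, the two values of a normalized real Fourier mode are approximately standard Gaussians with correlation $\rho_0$. The expected log-likelihood ratio of correlation $\rho$ against independence is
\[
\frac{\rho\rho_0-\rho^2}{1-\rho^2}-\frac12\log(1-\rho^2)=\frac{\rho\rho_0-\rho^2}{1-\rho^2}+\frac{\rho^2}2+\frac{\rho^4}4+\cdots .
\]
By Theorem~\ref{th:free}, BP keeps only the term $\rho^2/2$ of the logarithm. After integration in $\xi$, the whole logarithm is $\zeta_d$ times that term.
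\end{remark}

\section{Asymptotics in large volume and at low density}\label{sec:dilute}
In this section $c=1$ and $\beta=1/\theta$. We consider the gain over the true matching,
\[
e_\lambda(\beta):=\lambda^{-2}\lim_{L\to\infty}L^{-d}\,\E\Big(\log\per_1A-\sum_i\log A_{ii}\Big).
\]
By Lemma~\ref{lem:thermo} the limit exists and is convex in $\beta$.

\begin{lemma}\label{lem:dilute}
For every $\beta>0$, $\lim_{\lambda\to0}e_\lambda(\beta)=K\beta$, where
\[
K=\frac d2\,k_d\,\theta_0^{1+d/2},\qquad k_d:=\frac{(8\pi)^{d/2}\,\Gamma(\frac{d+1}2)}{\sqrt\pi\,(d+2)\,\Gamma(1+\frac d2)} .
\]
\end{lemma}

\begin{theorem}\label{th:dilute}
For every $\varepsilon>0$ there is $\lambda_1>0$ such that, for every fixed $\lambda\in(0,\lambda_1]$,
\[
\lim_{L\to\infty}\bP\Big(\big|\wh\theta^{\,1}_L/\theta_0-1+k_d\,\lambda\theta_0^{d/2}\big|>\varepsilon\lambda\Big)=0 .
\]
In particular, the BP estimator is inconsistent at every sufficiently small density.
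\end{theorem}

\begin{proof}
Up to a term that does not depend on $\beta$,
\[
\lambda^{-1}f^1_\lambda(1/\beta)=\frac d2\,(\log\beta-\theta_0\beta)+\lambda e_\lambda(\beta).
\]
By Lemma~\ref{lem:dilute} and convexity, $e_\lambda$ and its one-sided derivatives converge locally uniformly to $K\beta$ and $K$. Hence all maximizers of $f^1_\lambda$ on $\Theta$ tend to $\theta_0$ as $\lambda\to0$, and they are interior for small $\lambda$. At an interior maximizer $\theta=1/\beta$,
\[
\tfrac d2(\theta-\theta_0)+\lambda e_\lambda'(\beta+)\le0\le\tfrac d2(\theta-\theta_0)+\lambda e_\lambda'(\beta-).
\]
Thus $\theta=\theta_0-2\lambda K/d+o(\lambda)$, uniformly over the maximizers. Now apply \eqref{eq:argmax}.
\end{proof}

\section{Asymptotic properties of the exact likelihood}\label{sec:exact}
We first check that the bias is caused by the approximation alone.

\begin{theorem}\label{th:mle}
For every $\lambda>0$, $\wh\theta^{\,\ex}_L\to\theta_0$ in probability as $L\to\infty$.
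\end{theorem}

\begin{proof}
Let $\theta\neq\theta_0$. The difference $\E F^{\ex}_L(\theta_0)-\E F^{\ex}_L(\theta)$ is the expected relative entropy between the conditional laws of $\bY_L$ given $\bX_L$ under $\theta_0$ and $\theta$. Let $S$ be the number of points of $\bY_L$ at distance more than $1$ from $\bX_L$. Given $\bX_L$, it is a sum of $n$ independent indicators. By the Donsker--Varadhan inequality and Hoeffding's lemma, for all $t\in\R$,
\[
\E F^{\ex}_L(\theta_0)-\E F^{\ex}_L(\theta)\ge t\,(\E_{\theta_0}S-\E_\theta S)-t^2\lambda L^d/8 .
\]
Also $L^{-d}\E_\theta S\to\lambda e^{-\lambda v_d}\int_{|z|>1}p_\theta(z)\,dz$, where $v_d$ is the volume of the unit ball. This limit is strictly increasing in $\theta$. A small $t$ of the right sign gives $f^{\ex}_\lambda(\theta)<f^{\ex}_\lambda(\theta_0)$, and \eqref{eq:argmax} finishes the proof.
\end{proof}

Next we compute the loop correction, using two lemmas. The first concerns a broken sample: $k$ independent copies of a pair $(X,Y)$, of which only the two unordered samples are kept. Let $\iota_k$ be the mutual information between these samples. The lemma rests on the $L^2$ computation of \cite{BH} (see also \cite{JWX}), and we include a proof for completeness.

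\begin{lemma}\label{lem:broken}
Suppose that the density of $(X,Y)$ with respect to the product of its marginals has the singular value decomposition $1+\sum_{j\ge1}\sigma_j\phi_j(x)\psi_j(y)$, with $1>\sigma_1\ge\sigma_2\ge\cdots$ and $\sum\sigma_j^2<\infty$. Then $\sup_k\iota_k<\infty$, and $\iota_k\to-\frac12\sum_j\log(1-\sigma_j^2)$ as $k\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:szego}
Let $X$ be uniform on $Q_R$, $R\geq 1$, and $Y=X+V$ with $V$ independent of density $p_{\theta_0}$. Then Lemma~\ref{lem:broken} applies, and
\[
\lim_{R\to\infty}-\frac1{2R^d}\sum_j\log(1-\sigma_j^2)=\mathfrak i:=\frac12\sum_{l\ge1}\frac{p_{2l\theta_0}(0)}l=\frac{\zeta_d}2\,(8\pi\theta_0)^{-d/2}.
\]
\end{lemma}

\begin{theorem}\label{th:mi}
For every $\lambda>0$ we have $L^{-d}I(\bX_L;\bY_L)\to f^{\ex}_\lambda(\theta_0)$ as $L\to\infty$, and
\[
\lim_{\lambda\to\infty}f^{\ex}_\lambda(\theta_0)=\frac{\zeta_d}2\,(8\pi\theta_0)^{-d/2}=\zeta_d\lim_{\lambda\to\infty}f^1_\lambda(\theta_0).
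\]
Consequently, at $\theta=\theta_0$, the quantity $L^{-d}\log(\per A/\per_1A)$ converges in $L^1$ to a constant, which tends to $\frac12(\zeta_d-1)(8\pi\theta_0)^{-d/2}$ as $\lambda\to\infty$.
\end{theorem}

\begin{proof}
The set $\bY_L$ is a Poisson process with intensity $\lambda q$, where $q=p_{\theta_0}*1_{Q_L}$. Hence
\[
I(\bX_L;\bY_L)=\E\log\frac{\per A}{e^{-\lambda L^d}\prod_j\lambda q(Y_j)}=\E F^{\ex}_L(\theta_0)-\lambda\int q\log q .
\]
As $q$ is a product of functions of one variable, $\int q\log q=O(L^{d-1})$. This proves the first claim. Since $\Psi(\theta_0)=0$, Theorem~\ref{th:free} gives the limit of $f^1_\lambda(\theta_0)$. It remains to show that $f^{\ex}_\lambda(\theta_0)\to\mathfrak i$.

Fix $R\ge2$, take $L$ to be a multiple of $R$, and split $Q_L$ into $M=(L/R)^d$ cubes $Q^1,\dots,Q^M$ of side $R$, numbered so that consecutive cubes share a face. Let $\bX^k=\bX_L\cap Q^k$, let $N_k$ be its cardinality, and let $\bY^k$ be the set of final positions of these particles.

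\emph{Lower bound.} Let $\bY_\infty$ be the set of all $Y_i$. It arises from $\bY_L$ by adding independent points. Since the $\bX^k$ are independent,
\[
I(\bX_L;\bY_L)\ge\sum_kI(\bX^k;\bY_L)\ge M\,I(\bX_R;\bY_\infty).
\]
Let $\cK_R$ be the operator on $L^2(Q_R)$ with kernel $p_{2\theta_0}(x-x')$. Let $\omega_j\in(0,1)$ be its eigenvalues and $e_j$ its real orthonormal eigenfunctions, extended by zero. The functions $e_j'=\omega_j^{-1/2}p_{\theta_0}*e_j$ are bounded, integrable and orthonormal in $L^2(\R^d)$. Center the sums $\sum_ie_j(X_i)$ and $\sum_ie_j'(Y_i)$, and divide them by $\sqrt\lambda$. By the central limit theorem they converge, as $\lambda\to\infty$, to independent pairs of standard Gaussians with correlations $\sqrt{\omega_j}$. Data processing and lower semicontinuity of mutual information give
\[
\liminf_{\lambda\to\infty}f^{\ex}_\lambda(\theta_0)\ge-\frac1{2R^d}\sum_j\log(1-\omega_j)=\frac12\sum_{l\ge1}\frac{\tr\cK_R^l}{lR^d}.
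\]
Writing the trace as an integral over cycles, we have by dominated convergence
\begin{equation}\label{eq:trace}
R^{-d}\tr\cK_R^l\to p_{2l\theta_0}(0),\qquad R\to\infty .
\end{equation}
By Fatou's lemma, $\liminf_\lambda f^{\ex}_\lambda(\theta_0)\ge\mathfrak i$.

\emph{Upper bound.} Let $N=(N_1,\dots,N_M)$. Given $N$, the pairs $(\bX^k,\bY^k)$ are independent broken samples. The chain rule and data processing yield
\begin{equation}\label{eq:chain}
I(\bX_L;\bY_L)\le I(N;\bY_L)+M\,\E\,\iota_{N_1}.
\end{equation}
We must bound the first term uniformly in $\lambda\ge1$. The maximum entropy bound for integer-valued variables gives $H(N)\le\frac M2\log(2\pi e\lambda(R^d+1))$.

For $k<M$, let $U_k$ be the unit cube centered at the center of the common face of $Q^k$ and $Q^{k+1}$. These cubes have disjoint interiors. Put $p_*=\min_{|z|\le\sqrt d}p_{\theta_0}(z)$. The Poisson process of pairs $(X_i,Y_i)_{i\le n}$ is a superposition of independent Poisson processes $\Pi_k$, $1\le k<M$, with intensities $\lambda p_*1_{U_k\times U_k}$, and a remainder $\Pi_0$. Condition on $\Pi_0$ and on the $Y$-coordinates of each $\Pi_k$; this determines $\bY_L$. Let $n_k$ be the size of $\Pi_k$, and $S_k$ the number of its points with $X\in Q^k$. Conditionally, the $S_k$ are independent with laws $\mathrm{Bin}(n_k,\frac12)$, and $N$ determines them recursively. Every atom of $\mathrm{Bin}(n_k,\frac12)$ has mass at most $(1+n_k)^{-1/2}$, and $\E(1+n_k)^{-1}\le(\lambda p_*)^{-1}$. Therefore
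\[
H(N|\bY_L)\ge\frac12\sum_{k<M}\E\log(1+n_k)\ge\frac{M-1}2\log(\lambda p_*).
\]
Divide \eqref{eq:chain} by $L^d$ and let $L\to\infty$. The terms $\log\lambda$ cancel, leaving
\[
f^{\ex}_\lambda(\theta_0)\le R^{-d}\Big(\frac12\log\frac{2\pi e(R^d+1)}{p_*}+\E\,\iota_{N_1}\Big).
\]
Let $\lambda\to\infty$, using Lemma~\ref{lem:broken}, and then $R\to\infty$, using Lemma~\ref{lem:szego}. This gives $\limsup_\lambda f^{\ex}_\lambda(\theta_0)\le\mathfrak i$.
\end{proof}

\appendix
\section{Proofs of technical lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:thermo}]
Let $G_L=\log\per_*A-\sum_i\log A_{ii}$, where $\per_{\ex}=\per$. Then $F^*_L-G_L=\sum_{i\le n}(\log B_{ii}+c)$, with $c=1$ if $*=\ex$. This sum has mean proportional to $L^d$ and obeys the law of large numbers, uniformly on $\Theta$. It therefore suffices to treat $G_L$.

The identity matrix shows that $G_L\ge0$. Block diagonal matrices show that $G_L$ is at least a sum of $\lfloor L/R\rfloor^d$ independent copies of $G_R$. Further, $F^c_L\le\sum B_{ij}+|c|n$ by \eqref{eq:dual}, and $F^{\ex}_L\le\sum B_{ij}$ because a permanent is at most the product of the row sums. Since $\E\sum B_{ij}\le(\lambda+p_\theta(0))L^d$, the numbers $\gamma_L=L^{-d}\E G_L$ are bounded.

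Superadditivity now gives $\gamma_L\to\gamma:=\sup_R\gamma_R$, which yields (i). By the law of large numbers, $\limsup_L\E(\gamma-L^{-d}G_L)_+\le\gamma-\gamma_R$ for every $R$. Together with the convergence of the means, this proves convergence in $L^1$. Finally, $G_L$ is a maximum, or the logarithm of a sum of exponentials, of affine functions of $1/\theta$. So it is convex in $1/\theta$, and (ii) follows. Random convex functions that converge pointwise in probability on an open interval converge in probability uniformly on its compact subsets \cite{Pol}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:g}]
Write $p=ub$, so that $\eta(p|b)=b\,h(u)$ with $h(u)=u\log u-u+1$. Since $g(p)=p^2/2+O(p^3)$, there is $\delta>0$ such that $|g(p)-b^2/2|\le\varepsilon b^2$ when $|u-1|\le\delta$ and $b$ is small. For other $u$ we have $|g(p)-b^2/2|\le b^2(u^2+1)$, so it is enough to show that $b(u^2+1)\le\varepsilon h(u)$. Since $bu\le1$ and $b\le 1$, the left side is at most $u+1$. This settles $u\ge U$, for a large $U=U(\varepsilon)$. For $u\le U$ with $|u-1|>\delta$, the function $h$ is bounded away from zero, and we take $b_0$ small.
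\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:up}]
Fix $\delta$. Define real even Schwartz functions $u,v$ with zero integrals by
\[
\wh u=\frac{\kappa\rho^2}{1-\rho^2},\qquad \wh v=-\frac{\kappa\rho}{1-\rho^2}.
\]
With sums running over the whole stationary process, set
\[
a_i=\frac1\lambda\sum_{l\ne i}\big[u(X_i-X_l)+v(X_i-Y_l)\big],\qquad
b_j=\frac1\lambda\sum_{l\ne j}\big[u(Y_j-Y_l)+v(Y_j-X_l)\big].
\]
Then $\E\sum_{i\le n}(a_i+b_i)=0$. In \eqref{eq:dual} we may extend the sum over $j$ to all particles, as its terms are positive. Put
\[
w_{x,y}(x',y')=u(x-x')+v(x-y')+u(y-y')+v(y-x').
\]
This function is bounded, $\int\E\,w_{x,y}(x',x'+V)\,dx'=0$, and $\int\E|w_{x,y}(x',x'+V)|\,dx'$ is bounded. Here and below $V,V'$ are independent with density $p_{\theta_0}$. The formula for the Poisson Laplace functional gives, uniformly in $x,y$ and $\theta\in\Theta$,
\[
\E\exp\Big(\frac1\lambda\sum_lw_{x,y}(X_l,Y_l)\Big)=1+\frac{W(x-y)}{2\lambda}+O(\lambda^{-2}),\qquad W(x-y):=\int\E\,w_{x,y}(x',x'+V)^2dx'.
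\]
The terms $i=j$ in \eqref{eq:dual} thus contribute $\E p_\theta(V)+O(1/\lambda)$ per unit volume. For $i\ne j$ and $z=X_i-Y_j$, we have
\[
\lambda(a_i+b_j)=u(z+V_j)+u(z+V_i)+2v(z)+\sum_{l\ne i,j}w_{X_i,Y_j}(X_l,Y_l).
\]
So these terms contribute, per unit volume,
\[
\lambda\int p_\theta(z)\,\E e^{(u(z+V)+u(z+V')+2v(z))/\lambda}\Big(1+\frac{W(z)}{2\lambda}+O(\lambda^{-2})\Big)dz .
\]
The leading term $\lambda$ cancels $\E n/L^d$. Hence
\[
f^0_\lambda(\theta)\le\int p_\theta\Big(p_{\theta_0}+2u*p_{\theta_0}+2v+\frac W2\Big)dz+O(1/\lambda).
\]
The Fourier transform of $x'\mapsto w_{x,y}(x',x'+V)$ is $e^{-i\xi\cdot x}(\wh u+\wh ve^{i\xi\cdot V})+e^{-i\xi\cdot y}(\wh v+\wh ue^{i\xi\cdot V})$. By Plancherel's identity, the last integral equals
\begin{multline*}
\int\Big[\rho\rho_0+2\rho\rho_0\wh u+2\rho\wh v+(1+\rho\rho_0)(\wh u^2+\wh v^2)+2(\rho+\rho_0)\wh u\wh v\Big]\dxi\\
=\int\Big[\rho\rho_0-(2\kappa-\kappa^2)\frac{\rho^2(1-\rho\rho_0)}{1-\rho^2}\Big]\dxi
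=\Psi(\theta)+\int(1-\kappa)^2\frac{\rho^2(1-\rho\rho_0)}{1-\rho^2}\dxi .
\end{multline*}
The final integral is $O(\delta^d)$, uniformly on $\Theta$. Let $\lambda\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
Fix $0<\tau<\theta_-/4$ and $\delta$, and put $T=\theta-2\tau$. By Lemma~\ref{lem:thermo}(i), it suffices to bound $\E F^0_L$ from below for one $L$. We take $L=\lambda^3$. Constants may depend on $\tau$ and $\delta$, but not on $\lambda$ or on $\theta\in\Theta$.

\emph{Step 1: a deterministic bound.} Let $n\ge1$, $\mu=\sum_{i\le n}p_\tau(\cdot-X_i)$ and $\nu=\sum_{j\le n}p_\tau(\cdot-Y_j)$. Suppose that $m_t>0$ and $J_t$, $0\le t\le T$, are smooth, decay rapidly in space together with their derivatives, and satisfy
\[
\partial_tm+\Div J=0,\qquad m_0=\mu,\qquad m_T=\nu .
\]
We claim that
\begin{equation}\label{eq:BB}
F^0_L\ge\int\mu\log\frac\mu\lambda-\frac14\int_0^T\!\!\int\frac{|J-\nabla m|^2}m .
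\end{equation}
Take $a,b$ giving equality in \eqref{eq:dual}. Put $\phi_t=\sum_ie^{a_i}p_{\tau+t}(\cdot-X_i)$ and $\psi=\sum_je^{b_j}p_\tau(\cdot-Y_j)$. By the semigroup property and $z-1\ge\log z$,
\[
\sum_{i,j}B_{ij}e^{a_i+b_j}-n=\int\Big(\frac{\phi_T\psi}\lambda-\nu\Big)\ge\int\nu\log\frac{\phi_T\psi}{\lambda\nu}.
\]
Jensen's inequality gives $\int\nu\log(\psi/\nu)\ge\sum_jb_j$ and $\int\mu\log(\phi_0/\mu)\ge\sum_ia_i$. The function $U=\log\phi$ solves $\partial_tU=\Delta U+|\nabla U|^2$, and it grows at most polynomially together with its derivatives. Hence
\[
\frac d{dt}\int Um=\int\big(m|\nabla U|^2+\nabla U\cdot(J-\nabla m)\big)\ge-\frac14\int\frac{|J-\nabla m|^2}m .
\]
Integrating in $t$ and combining these inequalities proves \eqref{eq:BB}.

\emph{Step 2: paths for one particle.} For a displacement $v$, let $m^0(t,x;v)=p_\tau(x-tv/T)$ and $J^0=(v/T)m^0$. For $\xi\ne0$ let
\[
\wh m^1=e^{-\tau s}\,\frac{\sinh((T-t)s)+e^{-i\xi\cdot v}\sinh(ts)}{\sinh(Ts)},\qquad \wh J^1=\frac{i\xi}s\,\partial_t\wh m^1 .
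\]
Both pairs solve the continuity equation, and $\wh m^1=\wh m^0$ at $t=0,T$. Define real fields by
\[
(\wh m^2,\wh J^2)=\kappa\,(\wh m^1-\wh m^0,\ \wh J^1-\wh J^0),\qquad
\wh\Phi=-\frac{i\xi}s\,\wh m^2,\qquad
\wh\Omega_{kl}=-\frac is\,(\xi_l\wh J^2_k-\xi_k\wh J^2_l).
\]
Then $\Omega$ is antisymmetric, $\Phi=0$ at $t=0,T$, and
\[
m^2=\Div\Phi,\qquad J^2=\Div\Omega-\partial_t\Phi,
\]
where $(\Div\Omega)_k=\sum_l\partial_l\Omega_{kl}$.

Call $h(t,x;v)$ admissible if for every multi-index $\alpha$ and every $k$ there is $C$ with $|\partial^\alpha_{t,x}h|\le C(1+|v|)^C(1+|x|)^{-k}$. The fields $m^0,J^0,\Phi,\Omega$ are admissible, because $\kappa$ vanishes near the origin. So is
\[
E:=\frac{|J^0-\nabla m^0|^2}{m^0}=\Big|\frac vT+\frac{x-tv/T}{2\tau}\Big|^2m^0 .
\]

\emph{Step 3: a good event.} For admissible $h$ put $\bar h(t,x)=\sum_{i\le n}h(t,x-X_i;V_i)$. Let $Q'=[\lambda,L-\lambda]^d$. For $x\in Q'$, the decay of $h$ gives
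\[
\E\bar h(t,x)=\lambda\int\E\,h(t,z;V_1)\,dz+O(1/\lambda).
\]
The integral is $1$ for $m^0$. It is $0$ for $J^0,\nabla m^0,\Phi,\Omega$ and for all derivatives of $\Phi$ and $\Omega$.

Every cumulant of $\bar h$ and of its derivatives is $O(\lambda)$, so their central moments of even order $k$ are $O(\lambda^{k/2})$. Apply Morrey's inequality on products of $[0,T]$ with unit cubes, followed by a union bound. For every even $k>d+1$ we get
\[
\bP\Big(\sup_{[0,T]\times Q'}|\bar h-\E\bar h|>\lambda^{3/4}\Big)\le CL^d\lambda^{-k/4}.
\]
Let $\cG$ be the event that this supremum is at most $\lambda^{3/4}$ for $m^0,J^0,\Phi,\Omega$ and their derivatives of order at most two. Then $\bP(\cG^c)$ decays faster than any power of $\lambda$.

Choose a smooth $\chi$ supported in $Q'$ and equal to $1$ on $Q''=[\lambda+1,L-\lambda-1]^d$, with derivatives bounded independently of $\lambda$. On $\cG$ set
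\[
m=\bar m^0+\Div(\chi\bar\Phi),\qquad J=\bar J^0-\chi\,\partial_t\bar\Phi+\Div(\chi\bar\Omega).
\]
Off $\cG$ set $(m,J)=(\bar m^0,\bar J^0)$. In both cases the continuity equation and the endpoint conditions hold exactly. On $\cG$,
\begin{equation}\label{eq:good}
|m-\lambda|+|J-\nabla m|\le C\lambda^{3/4}\quad\text{in }[0,T]\times Q',
\end{equation}
and $m=\bar m^0$ outside $Q'$. So $m>0$ for large $\lambda$, and \eqref{eq:BB} applies. If $n=0$, we read both sides of \eqref{eq:BB} as zero.

\emph{Step 4: the action.} By the Cauchy--Schwarz inequality, $|\bar J^0-\nabla\bar m^0|^2/\bar m^0\le\bar E$. The event $\cG^c$ therefore contributes at most $C\lambda L^d\,\bP(\cG^c)^{1/2}$ to the expectation of the last integral in \eqref{eq:BB}. The complement of $Q'$ contributes at most $C\lambda^2L^{d-1}$. On $\cG$, the layer $Q'\setminus Q''$ contributes at most $C\lambda^{1/2}L^{d-1}$, by \eqref{eq:good}. All three bounds are $o(L^d)$.

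On $\cG$ and in $Q''$ we have $m\ge(1-o(1))\lambda$ and $J-\nabla m=\bar w$, where
\[
\wh w=\kappa\wh w^1+(1-\kappa)\wh w^0,\qquad \wh w^k=\wh J^k-i\xi\wh m^k .
\]
Also $\E|\bar w|^2\le\lambda\int\E|w|^2dx+O(\lambda^{-2})$ there. Put $\rho_T=e^{-Ts}$. Direct differentiation gives
\[
\wh w^1=i\xi\,e^{-(\tau+t)s}\,\frac{e^{-i\xi\cdot v}-e^{Ts}}{\sinh(Ts)},\qquad\text{so}\qquad
\frac14\int_0^T|\wh w^1|^2dt=e^{-2\tau s}\,\frac{|1-\rho_Te^{-i\xi\cdot v}|^2}{2(1-\rho_T^2)} .
\]
By convexity, $|\wh w|^2\le|\wh w^1|^2+1_{\{|\xi|\le\delta\}}|\wh w^0|^2$. Plancherel's identity now yields
\begin{equation}\label{eq:action}
\frac1{4L^d}\,\E\int_0^T\!\!\int\frac{|J-\nabla m|^2}m\le\int e^{-2\tau s}\,\frac{1-2\rho_T\rho_0+\rho_T^2}{2(1-\rho_T^2)}\dxi+C_\tau\delta^d+o(1),
\end{equation}
where $C_\tau$ does not depend on $\delta$.

\emph{Step 5: the entropy.} With $q=p_\tau*1_{Q_L}$ we have $\E\mu=\lambda q$, and so
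\[
\E\int\mu\log\frac\mu\lambda=\lambda\int q\log q+\int\E\,\eta(\mu|\lambda q).
\]
The first term is $O(\lambda L^{d-1})=o(L^d)$. In the second the integrand is nonnegative, and we keep only $x\in Q'$ and the event $\cG$. There $\eta(\mu|\lambda q)\ge(1-o(1))(\mu-\lambda q)^2/(2\lambda)$. The variance of $\mu(x)$ is $\lambda p_{2\tau}(0)+O(1/\lambda)$, and the part of it coming from $\cG^c$ is negligible by the fourth moment bound. Thus
\begin{equation}\label{eq:entropy}
L^{-d}\,\E\int\mu\log\frac\mu\lambda\ge\frac12\int e^{-2\tau s}\dxi-o(1).
\end{equation}
Inserting \eqref{eq:action} and \eqref{eq:entropy} into \eqref{eq:BB}, we obtain
\[
f^0_\lambda(\theta)\ge\int e^{-2\tau s}\,\frac{\rho_T\rho_0-\rho_T^2}{1-\rho_T^2}\dxi-C_\tau\delta^d-o(1).
\]
Let $\lambda\to\infty$, then $\delta\to0$, then $\tau\to0$. The integral tends to $\Psi(\theta)$ uniformly on $\Theta$, by dominated convergence.
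\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dilute}]
For any two particles put $\ell_{ij}=\log(A_{ij}/A_{ii})$. With $x=X_i-X_j$,
\[
\ell_{ij}+\ell_{ji}=-\tfrac\beta2\,x\cdot(x+V_i-V_j).
\]
Let $Z$ be a standard Gaussian variable. In polar coordinates,
\begin{equation}\label{eq:K}
\frac12\int\E(\ell_{ij}+\ell_{ji})_+\,dx=\frac\beta4\,|S^{d-1}|\,\frac{(2\sqrt{\theta_0})^{d+2}\,\E Z_+^{d+2}}{(d+1)(d+2)}=K\beta .
\end{equation}
Let $G_L=\log\per_1A-\sum_i\log A_{ii}$, and fix $M>0$.

\emph{Lower bound.} Call a pair isolated if $|X_i-X_j|\le M$ and no other point $X_l$ is within distance $M$ of either. Isolated pairs are disjoint. Swapping those in $Q_L$ with $\ell_{ij}+\ell_{ji}>0$ gives a permutation matrix, and hence
\[
e_\lambda(\beta)\ge\frac12e^{-2\lambda v_dM^d}\int_{|x|\le M}\E(\ell_{ij}+\ell_{ji})_+\,dx .
\]
Let $\lambda\to0$ and then $M\to\infty$.

\emph{Upper bound.} Let $(P_j)$ be a probability vector, $w_j>0$, and $W=\sum_{j\ne i}w_j$. The log-sum inequality gives $\sum_{j\ne i}P_j\log(w_j/P_j)\le(1-P_i)\log(W/(1-P_i))$. The function $(1-p)\log(1-p)$ is convex and vanishes at $0$, so $\sum_{j\ne i}(1-P_j)\log(1-P_j)\le P_i\log P_i$. Adding the term $j=i$, we get
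\[
\sum_j\Big(P_j\log\frac{w_j}{P_j}+(1-P_j)\log(1-P_j)\Big)\le P_i\log w_i+(1-P_i)\log W\le\log w_i+\log_+\frac W{w_i}.
\]
Apply this to row $i$ with $w_j=A_{ij}e^{b_j}$, and use that the columns of $P$ sum to one. For arbitrary $b_j$ this gives
\begin{equation}\label{eq:row}
G_L\le\sum_{i\le n}\log_+\sum_{j\ne i}u_{ij},\qquad u_{ij}:=e^{\ell_{ij}+b_j-b_i},
\end{equation}
where $j$ may run over all particles. We choose $b_i=\sum_{j\ne i}t_{ij}$, with
\[
t_{ij}=\tfrac14(\ell_{ij}-\ell_{ji})\,1_{\{|X_i-X_j|+|V_i|+|V_j|\le M\}} .
\]
Then $|b_i|$ is at most a constant times the number of points within distance $M$ of $X_i$. Given any two or three particles, their $b$'s thus have exponential moments of all orders, bounded uniformly in the given particles and in $\lambda\le1$.

For positive numbers $u_j$ and $0<a\le1/2$,
\[
\log_+\sum_ju_j\le\sum_j\log_+u_j+\sum_{j\ne l}(u_ju_l)^a .
\]
Indeed, if $u_1$ is the largest, the left side is at most $\log_+u_1+\sum_{j>1}\min(1,u_j)$, and $\min(1,u_j)\le(u_1u_j)^a$. Take also $a<1/(2\beta\theta_0)$. Since $\int e^{a\ell_{ij}}dX_j=Ce^{a\beta|V_i|^2/4}$, the double sum contributes $O(\lambda^3L^d)$ to the expectation of \eqref{eq:row}.

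In the single sum, $b_j-b_i=-2t_{ij}$ unless a third point lies within distance $M$ of $X_i$ or $X_j$. Given the pair, this has probability $O(\lambda)$. By $\log_+u\le u^a/a$ and the Cauchy--Schwarz inequality, that case contributes $O(\lambda^{5/2}L^d)$. Therefore
\[
\limsup_{\lambda\to0}e_\lambda(\beta)\le\int\E(\ell_{ij}-2t_{ij})_+\,dx .
\]
Here $\ell_{ij}-2t_{ij}$ equals $(\ell_{ij}+\ell_{ji})/2$ on the set in the indicator, and $\ell_{ij}$ outside it. As $\int\E(\ell_{ij})_+dx<\infty$, the right side tends to \eqref{eq:K} when $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:broken}]
Let $\Lambda_k$ be the likelihood ratio of the broken sample against two independent samples, and work under independence. Then $\iota_k=\E\Lambda_k\log\Lambda_k$, and $\Lambda_k$ is $1/k!$ times the permanent of the matrix of density ratios. Inserting the singular value decomposition gives
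\[
\Lambda_k=\sum_{|\alpha|\le k}\sigma^\alpha\,U_{\alpha,k}(\phi)\,U_{\alpha,k}(\psi).
\]
Here $\alpha=(\alpha_j)_{j\ge1}$ is a multi-index, and $U_{\alpha,k}(\phi)$ is the symmetrization, normalized in $L^2$, of the tensor product with $\alpha_j$ factors $\phi_j$ and $k-|\alpha|$ factors $1$. These functions are orthonormal. Hence $\E\Lambda_k^2\le\sum_\alpha\sigma^{2\alpha}=\prod_j(1-\sigma_j^2)^{-1}<\infty$, and the tails of the expansion are small in $L^2$, uniformly in $k$.

By the limit theorem for degenerate $U$-statistics \cite{RV}, any finitely many $U_{\alpha,k}(\phi)$ converge jointly in law to $\prod_jH_{\alpha_j}(Z_j)/\sqrt{\alpha_j!}$. Here $H_l$ are the Hermite polynomials and $Z_j$ are independent standard Gaussians. The same holds, independently, for $\psi$. By Mehler's formula, $\Lambda_k$ converges in law to the likelihood ratio $\Lambda$ of independent Gaussian pairs with correlations $\sigma_j$. The $L^2$ bound makes $\Lambda_k\log\Lambda_k$ uniformly integrable, and $\E\Lambda\log\Lambda=-\frac12\sum_j\log(1-\sigma_j^2)$.
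\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:szego}]
Write $p=p_{\theta_0}$ and $q=p*1_{Q_R}\le1$. The numbers $1,\sigma_1^2,\sigma_2^2,\dots$ are the eigenvalues of the symmetric Markov operator $\cM_R$ on $L^2(Q_R)$ with kernel
\[
\cM_R(x,x')=\int\frac{p(x-y)p(x'-y)}{q(y)}\,dy\ \ge\ p_{2\theta_0}(x-x').
\]
The operator $\cM_R-\cK_R$ is positive semidefinite, and its trace is at most
\[
\int(1-q(y))\sup_{x\in Q_R}p(x-y)\,dy\le CR^{d-1}.
\]
Thus $\tr\cM_R\le CR^d$. Both operators are contractions, so $|\tr\cM_R^l-\tr\cK_R^l|\le ClR^{d-1}$. By \eqref{eq:trace},
\begin{equation}\label{eq:traceM}
R^{-d}\sum_j\sigma_j^{2l}\to p_{2l\theta_0}(0)\quad\text{for every }l\ge1 .
\end{equation}

By the method of images, the Neumann heat kernel of $Q_R$ at time $\theta_0$ is at most $Cp_{2\theta_0}(x-x')$. Indeed, every image of $x'$ is at least as far from $x$ as $x'$ is, so half of the Gaussian exponent gives this bound and the other half makes the sum over images bounded for $R\ge1$. Let $\mu_1\le\mu_2\le\cdots$ be the nonzero Neumann eigenvalues, that is, the numbers $\pi^2|z|^2/R^2$ with $z\in\mathbb N_0^d\setminus\{0\}$. Comparing the Dirichlet forms of the two Markov kernels and using the min-max principle, we get $1-\sigma_j^2\ge c_0\min(\mu_j,1)$, with $c_0>0$ independent of $R$. In particular $\sigma_1<1$. Moreover,
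\[
\sum_j\sigma_j^{2l}\le\sum_je^{-c_0l\mu_j}+e^{-c_0(l-1)}\tr\cM_R\le CR^dl^{-d/2}.
\]
Since $-\sum_j\log(1-\sigma_j^2)=\sum_ll^{-1}\sum_j\sigma_j^{2l}$, the lemma follows from \eqref{eq:traceM} by dominated convergence.
\end{proof}

\end{document}
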